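\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\Knum}{K^{\mathrm{num}}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\SL}{SL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}

\title[Euler forms with exceptional bases]{The Euler forms which admit exceptional bases}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
The Euler form of a category with a full exceptional sequence has a
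unitriangular Gram matrix. We prove that a unimodular integral bilinear
form has such a Gram matrix if and only if its determinant is $1$,
provided the form is sufficiently indefinite and, modulo every prime,
sufficiently far from being symmetric or skew-symmetric. Without this
proviso, the same criterion holds after adding one fixed form of rank
$402$.
\end{abstract}

\maketitle

The Grothendieck group of an algebra of finite global dimension, and the
numerical Grothendieck group of a smooth projective variety, carry an
integral bilinear form, the Euler form. It is one of the basic derived
invariants, and in general it is not symmetric. A full exceptional
sequence in the derived category gives a basis in which the Gram matrix
of this form is upper triangular with ones on the diagonal. Bases with
this property are called exceptional, or semiorthonormal.

Hence the first test for the existence of a full exceptional sequence is
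an arithmetic one: does the Euler form have an exceptional basis? In
terms of matrices, one asks for which $C \in \SL_n (\bbZ)$ there is an
invertible integer matrix $g$ such that $g^T C g$ is unitriangular.

In small rank this is a delicate Diophantine problem. It involves class
groups of quadratic orders in rank $2$, and integral points on Markov
type cubic surfaces~\cite{GS} in rank $3$. Unitriangular matrices of
rank $4$ with prescribed invariants are studied in~\cite{TVdB, FW, LO}.
In arbitrary rank, criteria are available for the Euler forms of
surfaces, by work of Perling~\cite{P}, Vial~\cite{V} and
Kuznetsov~\cite{Ku}. These forms are almost symmetric, as their
skew-symmetric part has rank at most $2$. As far as we know, no
criterion has been available for forms whose skew-symmetric part has
large rank.

Our purpose is to solve the problem in a stable range. We attach to a
form a number, called its index, which is the minimum of the real Witt
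index of the symmetric part and of the ranks of the symmetric and the
skew-symmetric parts modulo the primes. Conditions of this kind are
familiar from Kneser's work on groups generated by
reflections~\cite{Kn}. We show that for forms of index at least $3200$
the determinant is the only obstruction to the existence of an
exceptional basis. In particular, the Euler forms of quasi-hereditary
algebras of such index are precisely the forms of determinant $1$. The
bound is surely far from optimal, and we do not decide the problem for
forms of smaller index, where further obstructions do occur.

We also obtain two criteria in which the index plays no role. First,
there is one explicit form of rank $402$ whose orthogonal sum with any
form of determinant $1$ has an exceptional basis. This may be viewed as
a uniform algebraic counterpart of the stabilization of fibered links by
Hopf bands~\cite{GG}. Secondly, we determine which smooth projective
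varieties of dimension at least $3$ acquire a numerically exceptional
collection of maximal length after blowing up points and smooth curves.

The proof splits off exceptional vectors until a form of rank $3$ is
left, and then removes this remainder with the help of an auxiliary form
of rank $6$. Each copy of the auxiliary form allows us to multiply the
Gram matrix of the remainder by one elementary matrix, and by a theorem
of Carter and Keller~\cite{CK} a bounded number of copies is enough. The
idea of applying this theorem to a small block of a large matrix goes
back to Dennis and Vaserstein~\cite{DV}. Factorizations of Gram matrices
into elementary matrices were used by Orlov~\cite{O2} to realize forms
of determinant $1$ by smooth DG algebras.

Section~\ref{section_lattices} fixes the notation, and
Section~\ref{section_index} introduces the index. In
Section~\ref{section_extensions} we relate one-point extensions to
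elementary matrices. The auxiliary form is constructed in
Section~\ref{section_absorbing}, and the reduction to rank $3$ is
carried out in Section~\ref{section_reduction}. The main results are
stated and compared with the known criteria in
Section~\ref{section_main}. They are proved in the three remaining
sections.

Background on quasi-hereditary algebras can be found in~\cite{DR}, and
on derived categories of varieties in~\cite{H}.

\section{Bilinear lattices} \label{section_lattices}

By a lattice we mean a finitely generated free abelian group $L$ with a
bilinear form $\chi \colon L \times L \to \bbZ$, which may be
degenerate. We put
\[
q (v) := \chi (v, v), \qquad \chi^T (v, w) := \chi (w, v), \qquad
\chi^{\pm} := \chi \pm \chi^T.
\]
The Gram matrix of a basis $(v_1, \ldots, v_n)$ is the matrix
$(\chi (v_i, v_j))$. Its determinant does not depend on the basis and is
denoted by $\det L$. We call $L$ unimodular if $\det L = \pm 1$. In this
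case every functional $L \to \bbZ$ is of the form $\chi (v, -)$, and
also of the form $\chi (-, v')$. We say that $L$ contains a lattice $M$
if there is an injective homomorphism $M \to L$ preserving the forms.

We write $L = \langle L_1, \ldots, L_m \rangle$ if the group $L$ is the
direct sum of the subgroups $L_i$ and $\chi (L_j, L_i) = 0$ for all
$j > i$. Then $\det L$ is the product of the numbers $\det L_i$. The
symbol $\oplus$ is reserved for the case in which $\chi (L_j, L_i) = 0$
for all $j \neq i$, and $L^m$ denotes the sum
$L \oplus \cdots \oplus L$ of $m$ copies of $L$.

A basis $(e_1, \ldots, e_n)$ is called exceptional if $q (e_i) = 1$ for
all $i$ and $\chi (e_j, e_i) = 0$ for all $j > i$. A lattice with an
exceptional basis is called exceptional. Such a lattice has determinant
$1$. If $L_1$, \ldots, $L_m$ are exceptional, then so is
$\langle L_1, \ldots, L_m \rangle$.

For a subgroup $A$ of a lattice $L$ we put
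\[
A^\perp := \{ v \in L \mid \chi (A, v) = 0 \} \quad \text{and} \quad
{}^\perp A := \{ v \in L \mid \chi (v, A) = 0 \}.
\]

\begin{lemma} \label{lemma_complement}
If $A$ is a unimodular sublattice of a lattice $L$, then
$L = \langle A^\perp, A \rangle = \langle A, {}^\perp A \rangle$.
\end{lemma}

\begin{proof}
For each $v \in L$ there is a unique $a \in A$ such that $\chi (-, a)$
and $\chi (-, v)$ agree on $A$. This gives the first equality, and the
second one is dual.
\end{proof}

For a bilinear map $b \colon A \times B \to \bbZ$ of finitely generated
free abelian groups and a prime $p$, let $\rk_p b$ be the rank of the
reduction of $b$ modulo $p$.

\begin{lemma} \label{lemma_Smith}
Let $b \colon A \times B \to \bbZ$ be as above.
\begin{enumerate}
\item
If $A'$ is the common kernel of $c$ functionals on $A$ and $B'$ is the
common kernel of $d$ functionals on $B$, then
\[
\rk_p (b|_{A' \times B'}) \geq \rk_p b - c - d.
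\]
\item
If $\rk_p b \geq r$ for every prime $p$, then there are
$v_1, \ldots, v_r \in A$ and $w_1, \ldots, w_r \in B$ such that
$b (v_i, w_j) = \delta_{ij}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The groups $A'$ and $B'$ are direct summands of coranks at most $c$
and $d$. In suitable bases, the restriction deletes at most $c$ rows and
at most $d$ columns of the matrix of $b$.

(2) No prime divides any of the first $r$ diagonal entries of the Smith
normal form of $b$.
\end{proof}

Let $J$ be the lattice with a basis $(x, y)$ and the Gram matrix
$\left( \begin{smallmatrix} 0 & 1 \\ 0 & 0 \end{smallmatrix} \right)$.
The form $\chi^+$ on $J^m$ is nondegenerate, so every homomorphism from
$J^m$ which preserves the forms is injective. By a $J$-pair in a lattice
we mean a pair $(x, y)$ of vectors such that
\[
q (x) = 0, \qquad \chi (x, y) = 1, \qquad \chi (y, x) = 0.
\]

\begin{lemma} \label{lemma_J}
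\begin{enumerate}
\item
A lattice contains $J$ if and only if it has a $J$-pair.
\item
The lattice $J^m$ contains every lattice of rank $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $(x, y)$ is a $J$-pair, then the Gram matrix of $x$ and
$y - q (y) x$ is that of $J$. The converse is clear.

(2) Let $(x_i, y_i)$ be the basis of the $i$-th copy of $J$, and let
$(c_{ij})$ be an integer $m \times m$ matrix. The vectors
$x_j + \sum_i c_{ij} y_i$, $1 \leq j \leq m$, are linearly independent
and have the Gram matrix $(c_{ij})$.
\end{proof}

\section{The index} \label{section_index}

For a lattice $L$ let $n_+ (L)$ and $n_- (L)$ be the numbers of positive
and negative squares of $\chi^+$ on $L \otimes \bbR$. We define the
index $\ind L$ of $L$ as the smallest of the numbers
\[
n_+ (L), \qquad n_- (L), \qquad \rk_p \chi^+, \qquad \rk_p \chi^-,
\]
where $p$ runs through the primes. We have $\ind L^m = m \cdot \ind L$.
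Moreover, $\ind M \leq \ind L$ if there is a homomorphism $M \to L$
preserving the forms. In particular, a lattice containing $J^m$ has
index at least $m$. In this section we prove a converse for unimodular
lattices.

We need the following theorem of
Nikulin~\cite[Corollary~1.13.5]{N}.

\begin{theorem} \label{theorem_Nikulin}
Let $s$ be an even nondegenerate indefinite symmetric form on a free
abelian group of rank $n$. If the discriminant group of $s$ is generated
by at most $n - 3$ elements, then there are vectors $u$, $u'$ such that
$s (u, u) = 0 = s (u', u')$ and $s (u, u') = 1$.
\end{theorem}

The assumption on the discriminant group means that $\rk_p s \geq 3$ for
every prime $p$.

\begin{lemma} \label{lemma_one_J}
Let $K$ be a lattice such that $n_+ (K) > 0$, $n_- (K) > 0$ and
$\rk_p (\alpha \chi + \beta \chi^T) \geq 8$ for all primes $p$ and all
coprime integers $\alpha$, $\beta$. Then $K$ contains $J$.
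\end{lemma}

\begin{proof}
The form $\chi^+$ is even. Applying Theorem~\ref{theorem_Nikulin} to the
quotient of $K$ by the kernel of $\chi^+$, we find $u, u' \in K$ with
$q (u) = 0 = q (u')$ and $\chi^+ (u, u') = 1$. Put $c := \chi (u', u)$.

Let $V$ be the common kernel of the four functionals $\chi (u, -)$,
$\chi (-, u)$, $\chi (u', -)$ and $\chi (-, u')$. Let $Z$ be the common
kernel of the three functionals $\chi^+ (u, -)$, $\chi^+ (u', -)$ and
$\chi (u', -)$. The integers $1 - c$ and $-c$ are coprime, so
Lemma~\ref{lemma_Smith} gives $v \in V$ and $z \in Z$ such that
\[
(1 - c) \chi (v, z) - c \chi (z, v) = 1.
\]
Following Eichler's parametrization of isotropic vectors, we put
$x := u + z - q (z) u'$. Then
\begin{gather*}
q (x) = 0, \qquad \chi^+ (x, u') = 1, \qquad \chi (u', x) = c,
\\
\chi (v, x) = \chi (v, z), \qquad \chi (x, v) = \chi (z, v).
\end{gather*}
Hence the vector $v' := v - \chi^+ (z, v) u'$ satisfies
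\[
\chi^+ (x, v') = 0 \quad \text{and} \quad
\chi (v', x) = \chi (v, z) - c \chi^+ (z, v) = 1.
\]
For $y := u' - c v'$ we get $\chi^+ (x, y) = 1$ and $\chi (y, x) = 0$.
Thus $(x, y)$ is a $J$-pair.
\end{proof}

\begin{proposition} \label{prop_index}
If $L$ is a unimodular lattice and $\ind L \geq 8 m$, then $L$ contains
$J^m$.
\end{proposition}

\begin{proof}
Let $\alpha$ and $\beta$ be coprime integers,
$b := \alpha \chi + \beta \chi^T$, and let $p$ be a prime. We claim that
$\rk_p b \geq 8 m$. If $\alpha \equiv \pm \beta \pmod p$, then modulo
$p$ the form $b$ is a nonzero multiple of $\chi^\pm$, and the claim is
clear. Otherwise, modulo $p$ the form $\chi$ is a linear combination of
$b$ and $b^T$. Since $L$ is unimodular, this gives
\[
2 \rk_p b \geq \rk L \geq n_+ (L) + n_- (L) \geq 16 m.
\]

Now assume that $J^j \subset L$ for some $j$ with $0 \leq j < m$. The
lattice $K := (J^j)^\perp \cap {}^\perp (J^j)$ is the common kernel of
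$4 j$ functionals. Hence $n_\pm (K) \geq 8 m - 4 j > 0$, and the
restriction of every form $b$ as above to $K$ has rank at least
$8 m - 8 j \geq 8$ modulo every prime. By Lemma~\ref{lemma_one_J} the
lattice $K$ contains $J$, so $L$ contains $J^{j + 1}$. We conclude by
induction.
\end{proof}

\section{One-point extensions and elementary matrices}
\label{section_extensions}

Let $R$ be a lattice and $\ell \colon R \to \bbZ$ a functional. The
one-point extension of $R$ by $\ell$ is the lattice
$R [\ell] := \langle R, \bbZ t \rangle$, where $q (t) = 1$ and
$\chi (r, t) = \ell (r)$ for $r \in R$. By an elementary matrix we mean
an integer matrix which agrees with the identity matrix outside one
off-diagonal position.

\begin{lemma} \label{lemma_elementary}
Let $R$ be a unimodular lattice with a Gram matrix $C$, and let $E$ be
an elementary matrix of the same size. Then there is a functional $\ell$
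such that $R [\ell] = \langle R', \bbZ e \rangle$, where $q (e) = 1$ and
$R'$ has the Gram matrix $C E$.
\end{lemma}

\begin{proof}
Let $C$ be the Gram matrix of the basis $(v_1, \ldots, v_n)$, and let
the off-diagonal entry of $E$ be $a$, in position $(i, j)$. Denote by
$\xi$ the $j$-th coordinate functional on $R$, and put
$\eta := - a \chi (-, v_i)$. Then $C E$ is the matrix of the form
\[
\chi' (r, r') := \chi (r, r') - \eta (r) \xi (r').
\]
Choose $r_0 \in R$ with $\chi (r_0, -) = \xi$. Since $i \neq j$, we have
$\eta (r_0) = - a \xi (v_i) = 0$.

Put $\ell := \eta - \chi (-, r_0)$ and $e := t + r_0 \in R [\ell]$. Then
$\chi (e, r) = \xi (r)$ and $\chi (r, e) = \eta (r)$ for $r \in R$, and
\[
q (e) = 1 + \ell (r_0) + q (r_0) = 1 + \eta (r_0) = 1.
\]
Thus $R [\ell] = \langle R', \bbZ e \rangle$ for
$R' := (\bbZ e)^\perp$. The group $R [\ell]$ is also the direct sum of
$R$ and $\bbZ e$, so $r \mapsto r - \xi (r) e$ is an isomorphism of
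groups $R \to R'$. Finally,
\[
\chi (r - \xi (r) e, r' - \xi (r') e) = \chi (r, r' - \xi (r') e) =
\chi' (r, r'). \qedhere
\]
\end{proof}

We will use this lemma together with the following theorem of Carter and
Keller~\cite{CK}.

\begin{theorem} \label{theorem_CK}
Every matrix in $\SL_3 (\bbZ)$ is a product of at most $48$ elementary
matrices.
\end{theorem}

\section{The absorbing lattice} \label{section_absorbing}

In this section we construct an exceptional lattice $N$ such that, for
every unimodular lattice $R$, each one-point extension of $R$ occurs in
$R \oplus N$ with an exceptional complement.

Consider the symmetric matrix
\[
G := \begin{pmatrix} 1 & 1 & 0 \\ 1 & 0 & 1 \\ 0 & 1 & 0 \end{pmatrix}.
\]
Its characteristic polynomial $X^3 - X^2 - 2 X + 1$ takes the values
$1$, $-1$, $1$ at $0$, $1$, $-1$. Consequently, the matrices $G$,
$I - G^2$, $I - G^{-2}$ and $G - G^{-1}$ are invertible over $\bbZ$. Let
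$N$ be the group $\bbZ^3 \times \bbZ^3$ with the form
\[
\chi ((a, b), (a', b')) := a \cdot a' + a \cdot (G + G^{-1}) b' +
b \cdot b',
\]
where the dot is the standard scalar product. For $y \in \bbZ^3$ we put
\[
\lambda (y) := (- G y, y) \quad \text{and} \quad
\lambda' (y) := (- G^{-1} y, y),
\]
and we denote the images of $\lambda$ and $\lambda'$ by $\Lambda$ and
$\Lambda'$. Finally, if $(\varepsilon_1, \varepsilon_2, \varepsilon_3)$
is the standard basis of $\bbZ^3$, then we put
\[
t := (\varepsilon_3, 0) \quad \text{and} \quad
\lambda_0 := \lambda (- G \varepsilon_1).
\]

\begin{lemma} \label{lemma_N}
The lattice $N$ has the following properties.
\begin{enumerate}
\item
$N = \langle \bbZ t, N' \rangle$, where $q (t) = 1$ and $N'$ is
exceptional. In particular, $N$ is exceptional.
\item
The group $N$ is the direct sum of $\Lambda$ and $\Lambda'$, the form
$\chi$ vanishes on $\Lambda$ and on $\Lambda'$, and
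\[
\chi (\lambda (y), \lambda' (y')) = y \cdot (I - G^2) y', \qquad
\chi (\lambda' (y), \lambda (y')) = y \cdot (I - G^{-2}) y'.
\]
\item
$\chi (\lambda_0, t) = 1$ and $\chi (t, \lambda_0) = 0$. In particular,
$N$ contains $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The standard basis of $N$ is exceptional, and it remains so after
any permutation of its first three vectors.

(2) The first claim holds because $G - G^{-1}$ is invertible over
$\bbZ$. For $i, j \in \{ \pm 1 \}$ we have
\[
\chi ((- G^i y, y), (- G^j y', y')) =
y \cdot (G^{i + j} - G^{i + 1} - G^{i - 1} + I) y',
\]
which gives the remaining claims.

(3) We have $\chi (t, \lambda (y)) = \varepsilon_3 \cdot G^{-1} y$ and
$\chi (\lambda (y), t) = - \varepsilon_3 \cdot G y$. For
$y = - G \varepsilon_1$ these numbers are
$- \varepsilon_3 \cdot \varepsilon_1 = 0$ and
$G \varepsilon_3 \cdot G \varepsilon_1 = 1$. Since
$q (\lambda_0) = 0$, the pair $(\lambda_0, t)$ is a $J$-pair.
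\end{proof}

The matrix $G$ was chosen in order to make the next lemma true.

\begin{lemma} \label{lemma_correction}
Let $b$ be a bilinear form on $N$ such that
$b (\Lambda, N) = 0 = b (N, \Lambda)$. Then there is a homomorphism
$h \colon N \to \Lambda$ such that
\[
\chi (h n, n') + \chi (n, h n') = b (n, n') \quad
\text{for all $n, n' \in N$}.
\]
\end{lemma}

\begin{proof}
For an integer $3 \times 3$ matrix $H$ define $h$ by $h (\Lambda) = 0$
and $h (\lambda' (y)) = \lambda (H y)$. Both sides of the required
equality vanish if $n \in \Lambda$ or $n' \in \Lambda$. Write
$b (\lambda' (y), \lambda' (y')) = y \cdot B y'$. By
Lemma~\ref{lemma_N}(2) we have to solve the equation
\[
H^T (I - G^2) + (I - G^{-2}) H = B.
\]
The invertible substitution $X := (I - G^{-2}) H$ turns it into
$X - X^T G^2 = B$. Hence it suffices to show that the linear map
$X \mapsto X - X^T G^2$ on the $3 \times 3$ matrices has determinant
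$\pm 1$.

We compute this determinant over $\bbR$. After conjugating by an
orthogonal matrix, we may replace $G$ by the diagonal matrix of its
eigenvalues $g_1$, $g_2$, $g_3$. The $(i, j)$ entry of $X - X^T G^2$ is
then $X_{ij} - g_j^2 X_{ji}$, so the determinant equals
\[
\prod_i (1 - g_i^2) \cdot \prod_{i < j} (1 - g_i^2 g_j^2).
\]
Since $g_1 g_2 g_3 = -1$, this is
$\det (I - G^2) \det (I - G^{-2}) = \pm 1$.
\end{proof}

\begin{proposition} \label{prop_absorption}
Let $R$ be a unimodular lattice and $\ell$ a functional on $R$. Then
$R \oplus N = \langle P, F \rangle$, where $P \simeq R [\ell]$ and $F$
is exceptional.
\end{proposition}

\begin{proof}
Choose $r_0 \in R$ with $\chi (r_0, -) = \ell$, and define
$\rho \colon N \to R$ by $\rho (n) := - \chi (n, \lambda_0) r_0$. By
Lemma~\ref{lemma_N} we have $\rho (\Lambda) = 0$ and $\rho (t) = 0$.
Lemma~\ref{lemma_correction} gives $h \colon N \to \Lambda$ such that
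\[
\chi (h n, n') + \chi (n, h n') = - \chi (\rho n, \rho n').
\]
Define $\phi \colon R \to R \oplus N$ and $\psi \colon N \to R \oplus N$
by
\[
\phi (r) := r + \ell (r) \lambda_0 \quad \text{and} \quad
\psi (n) := n + h n + \rho n.
\]
The form $\chi$ vanishes on $\Lambda$, which contains $\lambda_0$ and
the image of $h$. Therefore
\begin{align*}
\chi (\phi r, \phi r') & = \chi (r, r'),
\\
\chi (\psi n, \psi n') & = \chi (n, n') + \chi (h n, n') +
\chi (n, h n') + \chi (\rho n, \rho n') = \chi (n, n'),
\\
\chi (\psi n, \phi r) & = \ell (r) \chi (n, \lambda_0) +
\chi (\rho n, r) = 0,
\\
\chi (\phi r, \psi t) & = \ell (r) \chi (\lambda_0, t) +
\chi (r, \rho t) = \ell (r).
\end{align*}
By the first three equalities, the images of bases of $R$ and $N$ form a
system of $\rk R + 6$ vectors whose Gram matrix has determinant $\pm 1$.
Such a system is a basis of $R \oplus N$. Thus
\[
R \oplus N = \langle \phi R, \psi N \rangle =
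\langle \phi R, \bbZ \psi (t), \psi N' \rangle.
\]
By the fourth equality $\langle \phi R, \bbZ \psi (t) \rangle$ is
isomorphic to $R [\ell]$, and $\psi N' \simeq N'$ is exceptional.
\end{proof}

\begin{corollary} \label{coro_rank_three}
If $R$ is a lattice of rank $3$ with $\det R = 1$, then
$R \oplus N^{48}$ is exceptional.
\end{corollary}

\begin{proof}
Let $C$ be a Gram matrix of $R$. By Theorem~\ref{theorem_CK} there are
elementary matrices $E_1$, \ldots, $E_{48}$ (some of which may be the
identity) such that $C E_1 \cdots E_{48} = I$. Let $R_j$ be the lattice
with the Gram matrix $C E_1 \cdots E_j$, so that $R_0 \simeq R$ and
$R_{48}$ is exceptional. For $j < 48$, Lemma~\ref{lemma_elementary} and
Proposition~\ref{prop_absorption} give
$R_j \oplus N \simeq \langle R_{j + 1}, F_j \rangle$ with $F_j$
exceptional. Consequently,
\[
R_j \oplus N^{48 - j} \simeq
\langle R_{j + 1} \oplus N^{47 - j}, F_j \rangle.
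\]
By descending induction on $j$, all these lattices are exceptional.
\end{proof}

We also need to know that $N^k$ has many decompositions into copies of
$N$.

\begin{lemma} \label{lemma_orthogonal}
Let $k \geq 18$ and let $f_1$, $f_2$, $f_3$ be functionals on $N^k$.
Then $N^k = M' \oplus M''$, where $M' \simeq N^{k - 18}$,
$M'' \simeq N^{18}$, and $f_1$, $f_2$, $f_3$ vanish on $M'$.
\end{lemma}

\begin{proof}
For a finitely generated free abelian group $V$ with the dual group
$V^*$, let $N (V)$ be the direct sum of the groups $\Lambda \otimes V$
and $\Lambda' \otimes V^*$. We equip it with the form which vanishes on
both summands and satisfies
\[
\chi (n \otimes v, n' \otimes g) = \chi (n, n') g (v), \qquad
\chi (n' \otimes g, n \otimes v) = \chi (n', n) g (v)
\]
for $n \in \Lambda$, $n' \in \Lambda'$, $v \in V$ and $g \in V^*$. By
Lemma~\ref{lemma_N}(2), a basis of $V$ and its dual basis give an
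isomorphism $N (V) \simeq N^{\rk V}$. If $V$ is the direct sum of $V'$
and $V''$, then $N (V) = N (V') \oplus N (V'')$, where the dual of each
summand is identified with the annihilator of the other one.

We identify $N^k$ with $N (V)$ for $V := \bbZ^k$. Let $V_0$ be the
common kernel of the nine functionals
$v \mapsto f_i (\lambda (\varepsilon_j) \otimes v)$ on $V$, and let
$W_0$ be the common kernel of the nine functionals
$g \mapsto f_i (\lambda' (\varepsilon_j) \otimes g)$ on $V^*$.
Lemma~\ref{lemma_Smith}, applied to the evaluation map
$V \times V^* \to \bbZ$, gives $v_1, \ldots, v_{k - 18} \in V_0$ and
$g_1, \ldots, g_{k - 18} \in W_0$ with $g_j (v_i) = \delta_{ij}$. Let
$V'$ be spanned by the $v_i$, and let $V''$ be the common kernel of the
$g_j$. Then $V$ is the direct sum of $V'$ and $V''$, and the annihilator
of $V''$ is spanned by the $g_j$. Hence we may take $M' := N (V')$ and
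$M'' := N (V'')$.
\end{proof}

\section{Reduction procedure} \label{section_reduction}

A copy of $J$ provides vectors $e$ with $q (e) = 1$. We show that such a
vector can be split off without using up the copy of $J$.

\begin{lemma} \label{lemma_reduction}
Let $L$ be a unimodular lattice of rank at least $5$ which contains $J$.
Then there is $e \in L$ such that $q (e) = 1$ and $(\bbZ e)^\perp$
contains $J$.
\end{lemma}

\begin{proof}
Let $(x, y)$ be a $J$-pair, and let $K$ be the common kernel of
$\chi (x, -)$ and $\chi (-, x)$. Since $L$ is unimodular,
Lemma~\ref{lemma_Smith} shows that $\rk_p (\chi|_{K \times K}) \geq 1$
for all $p$, and hence that $\chi (v, w) = 1$ for some $v, w \in K$. Put
\[
z := y + (1 - \chi (y, w)) v \quad \text{and} \quad
e := z + (1 - q (z)) x.
\]
We have $\chi (x, z) = 1$, $\chi (z, x) = 0$ and $\chi (z, w) = 1$. It
follows that
\[
q (e) = 1, \qquad \chi (e, x) = 0, \qquad \chi (e, w) = 1.
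\]
Thus $x$ and $y' := y - \chi (e, y) w$ belong to $(\bbZ e)^\perp$. Since
$w \in K$, the pair $(x, y')$ is a $J$-pair.
\end{proof}

\begin{proposition} \label{prop_reduction}
If a unimodular lattice $L$ contains $J$, then
$L = \langle R, F \rangle$, where $R$ has rank $3$ and $F$ is
exceptional.
\end{proposition}

\begin{proof}
Since $\det J = 0$, the rank of $L$ is at least $3$. If it equals $3$,
then we take $F := 0$. If it equals $4$, then we apply
Lemma~\ref{lemma_complement} to $F := \bbZ (x + y)$, where $(x, y)$ is
the basis of $J$. For larger ranks the claim follows by induction from
Lemmas~\ref{lemma_reduction} and~\ref{lemma_complement}.
\end{proof}

\section{Exceptional lattices and the main results}
\label{section_main}

We first recall why the condition $\det L = 1$ is not sufficient for $L$
to be exceptional.

A lattice of rank $2$ and determinant $1$ is exceptional if and only if
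$q$ represents $1$. Here $q$ is a binary quadratic form of discriminant
$a^2 - 4$, where $a$ is the value of $\chi^-$ on a basis, so the answer
depends on the class of $q$. Large rank alone does not help. Indeed, an
exceptional basis of a symmetric lattice is orthonormal. Hence for
$n \geq 1$ the sum $\bbZ^n \oplus E_8$ of the standard lattice and the
root lattice $E_8$ is not exceptional, although it has an exceptional
basis over $\bbR$ and over every ring of $p$-adic integers.

Further examples are the lattices $A^m$ and $(B \oplus B')^m$, where
$A$, $B$ and $B'$ have the Gram matrices
\[
\begin{pmatrix} -1 & 1 \\ 0 & -1 \end{pmatrix}, \qquad
\begin{pmatrix} 3 & 5 \\ -2 & -3 \end{pmatrix}, \qquad
\begin{pmatrix} 3 & 7 \\ -4 & -9 \end{pmatrix}
\]
of determinant $1$. They are not exceptional, since $q$ is negative
definite in the first case and divisible by $3$ in the second. Among the
numbers defining the index, only $n_+$ is less than $m$ in the first
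case, and only $\rk_3 \chi^+$ in the second.

From now on all algebras and varieties are defined over an algebraically
closed field. The Euler lattice of a finite dimensional algebra of
finite global dimension is its Grothendieck group with the Euler form.
For a smooth projective variety $X$ we denote by $\Knum (X)$ the
quotient of $K_0 (X)$ by the kernel of the Euler form. One says that $X$
has a numerically exceptional collection of maximal length if the
lattice $\Knum (X)$ is exceptional.

Vial~\cite{V} determined when a surface $S$ with $\chi (\calO_S) = 1$
has such a collection consisting of line bundles. His criterion consists
of conditions on the N\'eron--Severi lattice, on the divisibility of
$K_S$, and of the equality $K_S^2 + \rho (S) = 10$, where $\rho (S)$ is
the Picard number. Note that this equality is not affected by blowing up
points. The criterion was extended to surface-like lattices
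in~\cite{Ku}.

All the lattices mentioned so far have index at most $2$. Our first
result says that the obstructions disappear once the index is large.

\begin{maintheorem} \label{main_A}
Let $L$ be a unimodular lattice with $\ind L \geq 3200$. Then $L$ has an
exceptional basis if and only if $\det L = 1$. If $\det L = -1$, then
$L = \langle \bbZ v, L' \rangle$, where $q (v) = -1$ and $L'$ is
exceptional.
\end{maintheorem}

For arbitrary lattices we have the following. Recall that $N$ is the
exceptional lattice of rank $6$ from Section~\ref{section_absorbing}.

\begin{maintheorem} \label{main_B}
Let $L$ be a lattice. Then $L \oplus N^{67}$ has an exceptional basis if
and only if $\det L = 1$.
\end{maintheorem}

Theorem~\ref{main_A} has the following meaning for algebras.

\begin{maincorollary} \label{main_C}
Let $L$ be a lattice with $\ind L \geq 3200$. Then $L$ is isomorphic to
the Euler lattice of a quasi-hereditary algebra if and only if
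$\det L = 1$.
\end{maincorollary}

Finally, we show that in higher dimensions only the determinant survives
blowing up.

\begin{maintheorem} \label{main_D}
Let $X$ be a smooth projective variety of dimension at least $3$. Let
$Y$ be obtained from $X$ by blowing up $3200$ distinct points and then a
smooth plane cubic curve in each of the exceptional divisors. The
following conditions are equivalent:
\begin{enumerate}
\item
$\det \Knum (X) = 1$.
\item
$Y$ has a numerically exceptional collection of maximal length.
\item
Some variety obtained from $X$ by successively blowing up points and
smooth curves has a numerically exceptional collection of maximal
length.
\end{enumerate}
\end{maintheorem}

For instance, these conditions hold for a smooth complex quintic
threefold $X$, although $q$ vanishes identically on $\Knum (X)$. Indeed,
this lattice is skew-symmetric of rank $4$, and the structure sheaves of
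$X$, a hyperplane section, a line and a point have a unimodular Gram
matrix.

\section{Proofs of Theorems~\ref{main_A} and~\ref{main_B}}
\label{section_AB}

Both theorems are consequences of the next proposition.

\begin{proposition} \label{prop_main}
If a lattice $L$ with $\det L = 1$ contains $N^{66} \oplus J$, then $L$
is exceptional.
\end{proposition}

\begin{proof}
Let $M \subset L$ be the given copy of $N^{66}$. By
Lemma~\ref{lemma_complement} we have
$L = \langle M, {}^\perp M \rangle$. The lattice ${}^\perp M$ is
unimodular and contains $J$, so Proposition~\ref{prop_reduction} gives
\[
L = \langle M, R, F \rangle,
\]
where $R$ has rank $3$ and $F$ is exceptional. Since $L$, $M$ and $F$
have determinant $1$, so has $R$.

Let $(r_1, r_2, r_3)$ be a basis of $R$. We apply
Lemma~\ref{lemma_orthogonal} to the functionals $\chi (-, r_i)$ on $M$.
This gives $M = M' \oplus M''$ with $M' \simeq N^{48}$,
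$M'' \simeq N^{18}$ and $\chi (M', R) = 0$. As $\chi (R, M) = 0$, we
obtain
\[
L = \langle M'', R \oplus M', F \rangle.
\]
The lattices $M''$ and $F$ are exceptional, and so is $R \oplus M'$ by
Corollary~\ref{coro_rank_three}. Hence $L$ is exceptional.
\end{proof}

Now we prove Theorem~\ref{main_A}. We know that exceptional lattices
have determinant $1$. Let $L$ be unimodular with $\ind L \geq 3200$. By
Proposition~\ref{prop_index} it contains $J^{400}$. Since $N^{66}$ has
rank $396$, Lemma~\ref{lemma_J}(2) shows that $L$ contains
$\bbZ v \oplus N^{66} \oplus J$, where $q (v) = -1$. If $\det L = 1$,
then $L$ is exceptional by Proposition~\ref{prop_main}. If
$\det L = -1$, then $L = \langle \bbZ v, L' \rangle$ for
$L' := {}^\perp (\bbZ v)$. The lattice $L'$ has determinant $1$ and
contains $N^{66} \oplus J$, so the proposition applies to it.

For Theorem~\ref{main_B}, note that $\det (L \oplus N^{67}) = \det L$,
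and that $N^{67}$ contains $N^{66} \oplus J$ by
Lemma~\ref{lemma_N}(3). Thus the claim follows from
Proposition~\ref{prop_main} as well.

\section{Proof of Corollary~\ref{main_C}} \label{section_C}

In view of Theorem~\ref{main_A} it suffices to prove the following
elementary fact. The algebras used in the proof are a variant of Xi's
dual extensions~\cite{X}.

\begin{proposition}
A nonzero lattice is exceptional if and only if it is isomorphic to the
Euler lattice of a quasi-hereditary algebra.
\end{proposition}

\begin{proof}
A quasi-hereditary algebra has finite global dimension, and the classes
of its standard modules, suitably ordered, form an exceptional basis
(see~\cite{DR}).

Conversely, let $U = (u_{ij})$ be an upper unitriangular integer
$n \times n$ matrix. There is an upper unitriangular integer matrix
$B = (b_{ij})$ such that both $B$ and $A = (a_{ij}) := U B$ have
nonnegative entries. Indeed, for $i < j$ we have
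$a_{ij} = b_{ij} + \sum_{l > i} u_{il} b_{lj}$, so we may choose
$b_{j - 1, j}$, \ldots, $b_{1j}$ successively large enough.

Let $Q$ be the quiver with the vertices $1$, \ldots, $n$ which has, for
all $l < j$, exactly $a_{lj}$ arrows $j \to l$, called descending, and
$b_{lj}$ arrows $l \to j$, called ascending. Let $\Gamma$ be the path
algebra of $Q$ modulo all paths of length $2$, except those in which a
descending arrow is followed by an ascending one. All paths of length
$3$ vanish in $\Gamma$.

Denote by $P_j$ the projective module spanned by the nonzero paths
starting at $j$, and by $\Delta_j$ its quotient by the submodule
generated by the descending arrows starting at $j$. Then $\Delta_j$ has
a basis formed by the trivial path at $j$ and the ascending arrows
starting at $j$. In particular, the composition factors of its radical
correspond to vertices $i > j$. The kernel of $P_j \to \Delta_j$ is the
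direct sum of $a_{lj}$ copies of $\Delta_l$, taken over all $l < j$.
Hence $\Gamma$ is quasi-hereditary with respect to the order opposite to
the natural one.

The classes of the modules $P_j$ form a basis of the Euler lattice of
$\Gamma$. The number $\chi (P_i, P_j) = \dim \Hom (P_i, P_j)$ counts the
nonzero paths from $j$ to $i$, so it equals $\sum_l b_{li} a_{lj}$. Thus
the Gram matrix of this basis is $B^T A = B^T U B$, and the Euler
lattice of $\Gamma$ is isomorphic to the lattice with the Gram matrix
$U$.
\end{proof}

\section{Proof of Theorem~\ref{main_D}} \label{section_D}

We use Orlov's description of the derived category of a
blow-up~\cite{O1} (see also~\cite[Section~11.2]{H}). All functors below
are derived.

\begin{theorem} \label{theorem_Orlov}
Let $\pi \colon X'' \to X'$ be the blow-up of a smooth projective
variety along a smooth subvariety $Z$ of codimension $c \geq 2$. Let
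$i \colon D \to X''$ be the exceptional divisor and $\pi_D \colon D \to Z$
the projection. Then $\pi^*$ and the functors
$\Phi_j := i_* (\pi_D^* (-) \otimes \calO_D (j D))$, $1 \leq j < c$, are
fully faithful, and there is a semiorthogonal decomposition
\[
D^b (X'') = \langle \Phi_{c - 1} D^b (Z), \ldots, \Phi_1 D^b (Z),
\pi^* D^b (X') \rangle.
\]
\end{theorem}

These functors have adjoints, so they send numerically trivial classes
to numerically trivial ones. It follows that
\[
\Knum (X'') = \langle \Knum (Z), \ldots, \Knum (Z), \Knum (X') \rangle.
\]
If $Z$ is a point, then $\det \Knum (Z) = 1$. If $Z$ is a curve of genus
$g$ and $z \in Z$, then $\calO_Z$ and $\calO_z$ form a basis of
$\Knum (Z)$ with the Gram matrix
$\left( \begin{smallmatrix} 1 - g & 1 \\ -1 & 0 \end{smallmatrix}
\right)$, which also has determinant $1$. Hence blowing up points and
smooth curves does not change the determinant of $\Knum$.

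(3)$\implies$(1) This follows from the last remark.

(2)$\implies$(3) The variety $Y$ is one of those allowed in~(3).

(1)$\implies$(2) We have $\det \Knum (Y) = 1$, so by
Theorem~\ref{main_A} it is enough to show that
$\ind \Knum (Y) \geq 3200$. Let $X'$ be the blow-up of $X$ at the given
points, and let $\pi \colon Y \to X'$ be the blow-up of the cubic
curves. Fix one exceptional divisor $E \simeq \bbP^{\dim X - 1}$ of
$X'$, and let $Z \subset E$ be the chosen cubic and $z \in Z$. Recall
that $\calO_E (E) \simeq \calO_E (-1)$. Consider the classes
\[
w_1 := [\Phi_1 \calO_Z], \qquad w_2 := [\Phi_1 \calO_z], \qquad
v := [\pi^* \calO_E]
\]
in $\Knum (Y)$.

By Theorem~\ref{theorem_Orlov} the Gram matrix of $w_1$ and $w_2$ is
that of a curve of genus $1$, and $\chi (v, w_1) = 0 = \chi (v, w_2)$.
Moreover,
\[
q (v) = \chi (E, \calO_E) - \chi (E, \calO_E (-1)) = 1.
\]
Next, the right adjoint of $i_*$ is
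$i^* (-) \otimes \calO_D (D) [-1]$. Therefore
\[
\chi (\Phi_1 \mathcal{F}, \pi^* \mathcal{G}) =
- \chi (\mathcal{F}, \mathcal{G}|_Z)
\]
for $\mathcal{F} \in D^b (Z)$ and $\mathcal{G} \in D^b (X')$. The
derived restriction of $\calO_E$ to $Z$ has the class
$[\calO_Z] - [\calO_Z (-E)]$, of rank $0$ and degree $-3$. Hence
$\chi (w_1, v) = 3$ and $\chi (w_2, v) = 0$. Thus the Gram matrix of
$w_1$, $w_2$, $v$ is
\[
\begin{pmatrix} 0 & 1 & 3 \\ -1 & 0 & 0 \\ 0 & 0 & 1 \end{pmatrix}.
\]

Let $M$ be the lattice with this Gram matrix. The form $\chi^+$ on $M$
is indefinite, and both $\chi^+$ and $\chi^-$ take the values $2$ and
$3$. Consequently, $\ind M \geq 1$. The objects constructed from
different divisors $E$ have disjoint supports, so their classes are
orthogonal in both directions. We obtain a homomorphism
$M^{3200} \to \Knum (Y)$ preserving the forms, and hence
$\ind \Knum (Y) \geq 3200$, as required.

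\end{document}
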